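\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\eps}{\varepsilon}

\title{Counting Triangulations Approximately:\\ the Trade-off between Time and Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the time needed to count the triangulations of $n$ points in the plane depends on the desired accuracy. For every $2\le\ell\le\sqrt n$ we give an algorithm with running time $n^{O(\ell)}$ and approximation ratio $2^{O((n/\ell)\log n\log^2\ell)}$. It also counts crossing-free matchings and spanning trees. In particular, ratio $2^{n^{1-\beta}}$ can be had in time $2^{n^{\beta+o(1)}}$. For triangulations and $\beta\le 1/3$ we show that the exponent $\beta$ is optimal, unless satisfiability of formulas of length $\nu$ can be decided in time $2^{\nu^{1-\Omega(1)}}$. The same reduction shows that ratio $2^{n^{1-\beta}}$ is NP-hard for every $\beta>0$, and that ratio $2^{\eps n}$ is W[1]-hard with parameter $1/\eps$. Under a standard assumption, this gives a negative answer to the question of Alvarez, Bringmann, Ray and Seidel whether a sub-exponential ratio is possible in polynomial time.
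\end{abstract}

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three on a line. A \emph{plane graph} on $P$ is a set of non-crossing segments with endpoints in $P$. For a type $X$ of plane graphs, such as triangulations ($X=T$), matchings (not necessarily perfect) or spanning trees, we write $\F_X(P)$ for the set of plane graphs of that type. An algorithm has \emph{ratio} $r$ if its output $\Lambda$ satisfies $|\F_X(P)|\le\Lambda\le r\,|\F_X(P)|$. How much time does a given ratio cost?

There are only $2^{O(n)}$ plane graphs on $P$~\cite{acns}, so an exponential ratio is free. At the other extreme, V.~Alvarez and R.~Seidel~\cite{as} counted triangulations exactly in time $O^*(2^n)$. The range in between was first explored by V.~Alvarez, K.~Bringmann, S.~Ray and R.~Seidel~\cite{abrs}. For all three types they obtained ratio $2^{O(n^{3/4}\sqrt{\log n})}$ in time $2^{O(\sqrt n\log n)}$. They asked whether a sub-exponential ratio can be reached faster, for instance in polynomial time.

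Their theorem has since been improved in two directions. M.~Karpinski, A.~Lingas and D.~Sledneu~\cite{kls} achieved ratio $2^{\eps n}$ in time $n^{(\log n/\eps)^{O(1)}}$ for triangulations and spanning trees, with a polynomial of unspecified degree in the exponent. D.~Marx and T.~Miltzow~\cite{mm} showed that time $n^{O(\sqrt n)}$ suffices even for exact counting.

Much less is known about lower bounds. D.~Eppstein~\cite{eppstein} proved that counting the triangulations of a polygon with holes is \#P-complete. His proof uses the sides of the polygon to block visibility. For point sets we know of no hardness result, even for exact counting.

\subsection{Our contribution}

Our first result is an algorithm whose exponent is nearly linear in $1/\eps$.

\begin{theorem}\label{thm:alg}
Let $X$ stand for triangulations, matchings or spanning trees, and let $2\le\ell\le\sqrt n$ be an integer. In time $n^{O(\ell)}$ one can compute a number $\Lambda$ with
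\[
|\F_X(P)|\le\Lambda\le 2^{O((n/\ell)\log n\log^2\ell)}\,|\F_X(P)|.
\]
\end{theorem}

Thus the ratio of~\cite{abrs} is reached in time $2^{O(n^{1/4}\log^{7/2}n)}$, and for fixed $0<\beta<1/2$ ratio $2^{n^{1-\beta}}$ is reached in time $2^{O(n^\beta\log^4 n)}$. Our second result shows that the exponent $1/4$ is the right one, and it deals with polynomial time. The point sets in it are in general position and have rational coordinates with $n^{O(1)}$ bits.

\begin{theorem}\label{thm:hard}
The following hold for counting the triangulations of $n$ points.
\begin{enumerate}
\item[(a)] For every fixed $\beta>0$, achieving ratio $2^{n^{1-\beta}}$ is NP-hard.
\item[(b)] Achieving ratio $2^{\eps n}$ is W[1]-hard with parameter $1/\eps$. A polynomial-time algorithm with ratio $2^{o(n)}$ would solve $\kappa$-Clique, for every fixed $\kappa$, in polynomial time with an exponent independent of $\kappa$.
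\item[(c)] Let $0<\beta'<\beta\le1/3$. If ratio $2^{n^{1-\beta}}$ can be achieved in time $2^{O(n^{\beta'})}$, then satisfiability of formulas of length $\nu$ can be decided in time $2^{\nu^{\beta'/\beta+o(1)}}$.
\end{enumerate}
\end{theorem}

By (a), exact counting is NP-hard as well. If the $o(n)$ term in (b) is effective, the conclusion is $\mathrm{FPT}=\mathrm{W}[1]$. The conclusion of (c) contradicts the hypothesis of R.~Stearns and H.~Hunt~\cite{sh} that satisfiability needs time $2^{\nu^{1-o(1)}}$. We do not use the stronger Exponential Time Hypothesis, whose refutation was recently announced, see~\cite{mit}.

Dynamic programming over polygons with few sides is due to A.~Adamaszek and A.~Wiese~\cite{aw}, and it was first used for counting in~\cite{kls}. Finding cheap cuts by applying a separator theorem to a sample is an idea of S.~Har-Peled~\cite{hp}. What we add is a version in which the number of sides stays linear in the length of a cut, and in which~\cite{mm} stops the recursion early. As in~\cite{eppstein}, our reduction makes most triangulations describe a large non-crossing family of segments. The main new ingredient is a way to achieve this without any obstacles. Our counts for flat arcs are in the tradition of the double chain~\cite{gnt,rw}, and the use of W[1]-hardness against geometric approximation schemes follows~\cite{marx}.

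We collect our tools in \S~\ref{sec:prelim}. The algorithm for triangulations is described in \S~\ref{sec:alg}, analyzed in \S~\ref{sec:analysis}, and extended to matchings and trees in \S~\ref{sec:other}. We prove Theorem~\ref{thm:hard} in \S~\ref{sec:hard} and list what remains open in \S~\ref{sec:concl}.

\section{Preliminaries}\label{sec:prelim}

Logarithms are binary, and $\Cat(j)=\Theta(4^j/(j+1)^{3/2})$ is the number of triangulations of a convex $(j+2)$-gon. The algorithm relies on three known results.

\begin{theorem}[Separator Theorem~\cite{miller}]\label{thm:sep}
Let the faces of a maximal planar graph on $r$ vertices have non-negative weights, none exceeding $2/3$ of the total. Then some simple cycle of length $O(\sqrt r)$ has at most $2/3$ of the total weight on each side.
\end{theorem}

\begin{theorem}[Net Theorem~\cite{hw}]\label{thm:net}
Let $I$ be a finite set of points and segments, and let $r\ge2$. There are at most $r$ members of $I$ such that every open triangle disjoint from them meets $O(|I|\log r/r)$ members of $I$.
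\end{theorem}

\begin{theorem}[Annotated triangulations~\cite{mm}]\label{thm:mm}
Let $\mathcal L$ be a list of empty triangles on $r$ points, each with strings attached to its vertices and edges. The triangulations with strings on their vertices and edges in which every triangle belongs to $\mathcal L$ can be counted in time $(r|\mathcal L|)^{O(\sqrt r)}$.
\end{theorem}

\section{Counting triangulations approximately}\label{sec:count-tri}

We may assume that $\ell$ exceeds a large constant, since otherwise an exponential ratio suffices. Our cuts will destroy some edges, so we count all plane graphs and reward edges. Let $\G$ be the set of plane graphs on $P$ and put $Z=\sum_{G\in\G}\ell^{|G|}$. All triangulations have the same number $e\le3n$ of edges, and every plane graph lies in one. Hence
\begin{equation}\label{eq:Z}
|\F_T(P)|\le Z/\ell^{e}\le(1+1/\ell)^{3n}\,|\F_T(P)|,
\end{equation}
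and it is enough to approximate $Z$.

Enclose $P$ in a triangle $Q_0$, keeping general position. A \emph{cell} is a non-empty union of triangles with disjoint interiors whose vertices belong to $P$ or are corners of $Q_0$. These triangles need not be empty. The edges on the boundary of a cell are its \emph{sides}, and they determine it. A segment is \emph{inside} a cell if its relative interior lies in the interior of the cell. Let $Z(Q)$ be the part of the sum $Z$ that comes from graphs whose edges are all inside $Q$.

A cell is \emph{simple} if it has at most $K\ell$ sides, where the constant $K$ is fixed in \S~\ref{sec:analysis}. A simple cell is \emph{small} if its interior contains at most $\ell^2$ points of $P$. The algorithm goes through the simple cells $Q$ by increasing area. It sets $F(Q)$ to the largest of the following numbers, or to $0$ if there are none:
\begin{itemize}
\item $Z(Q)$, if $Q$ is small;
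\item $F(Q_1)F(Q_2)$, for every partition of $Q$ into two simple cells.
\end{itemize}
Its estimate for $Z$ is $F(Q_0)$. Small cells are handled by the constrained Delaunay method of~\cite{abcr,abrs,mm}.

\begin{lemma}\label{lem:leaf}
For a small cell $Q$, the number $Z(Q)$ can be computed in time $n^{O(\ell)}$.
\end{lemma}
\begin{proof}
The set $P\cap Q$ has $O(\ell^2)$ points. Perturb it, without changing its order type, so that no four points are cocircular. Then every plane graph $G$ on it extends to exactly one triangulation in which all interior edges outside $G$ are locally Delaunay.

Annotate every edge with its one or two opposite vertices and with a colour in $\{0,\dots,\ell\}$, where $0$ means ``not in $G$''. Allow non-zero colours only on edges inside $Q$, and colour $0$ only on hull edges and locally Delaunay edges. These conditions can be checked triangle by triangle, and $G$ gives rise to exactly $\ell^{|G|}$ annotated triangulations. Now apply Theorem~\ref{thm:mm}.
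\end{proof}

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:analysis}

In this section we treat triangulations, beginning with the ratio.

\subsection{Quality of approximation}\label{sec:quality}

Graphs inside cells with disjoint interiors never cross. So $Z(Q_1)Z(Q_2)\le Z(Q)$ for every partition of $Q$, and $F(Q_0)\le Z$.

For the other direction fix $G\in\G$. The \emph{items} of a cell are the points of $P$ in its interior and the edges of $G$ inside it. A partition of a cell \emph{loses} an edge of $G$ if that edge is inside the cell but inside none of the parts.

\begin{lemma}\label{lem:cut}
There is a constant $c\ge1$ with the following property. A cell $Q$ with at most $\ell^2$ sides and with $m>\ell^2$ items can be partitioned into two cells, using at most $c\ell$ new sides and losing $O(m\log\ell/\ell)$ edges. We may require either that (i) each part has at most $2m/3$ items or, if $Q$ has at least five sides, that (ii) each part inherits at most $2/3$ of the sides of $Q$.
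\end{lemma}
\begin{proof}
Apply the Net Theorem to the items with $r=\ell^2$. The chosen items, the sides of $Q$ and the sides of $Q_0$ form a plane graph with $O(\ell^2)$ vertices. Complete it to a triangulation of these vertices. Then $Q$ is a union of faces.

Say that an item \emph{touches} a face if it meets the interior of the face or is one of its vertices or edges. Each face is touched by $O(m\log\ell/\ell^2)$ items, and each item touches some face in $Q$. For (i), put one unit of weight for each item on a face in $Q$ that it touches. For (ii), put one unit for each side on the face in $Q$ that it bounds. In both cases the Separator Theorem applies and gives a cycle of length $O(\ell)$, along which we split $Q$.

An item of one part touches only faces of that part, so the parts are balanced as required. A lost edge lies on the cycle or crosses it, and so it touches one of the $O(\ell)$ faces that have an edge on the cycle.
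\end{proof}

We set $K=6c$. Call a partition of $Q_0$ into small cells \emph{reachable} if it arises by repeatedly splitting a simple cell into two simple cells.

\begin{lemma}\label{lem:partition}
For every $G\in\G$, some reachable partition has $O(n/\ell^2)$ cells and loses $O((n/\ell)\log n\log\ell)$ edges of $G$.
\end{lemma}
\begin{proof}
Cells with at most $\ell^2$ items are small and are left alone. A \emph{round} starts from a cell with at most $5c\ell$ sides and more than $\ell^2$ items. Split it by (i) into parts with at most $6c\ell$ sides. If a part has more than $5c\ell$ sides and more than $\ell^2$ items, split it by (ii) into parts with at most $4c\ell+c\ell$ sides. Each of the at most four resulting cells is either left alone or can start a new round.

The cell $Q_0$ has at most $4n$ items, and each round reduces the number of items by a factor $2/3$. So there are $O(\log n)$ levels of rounds, and each level loses $O(n\log\ell/\ell)$ edges. The starting cells whose number of items lies in $(2m/3,m]$ have disjoint interiors, so there are at most $6n/m$ of them. Summing a geometric series, we get $O(n/\ell^2)$ rounds.
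\end{proof}

Let $d=\Theta((n/\ell)\log n\log\ell)$ be the bound on lost edges. A graph $G$ is determined by its partition, its lost edges and its edges inside the cells. There are $n^{O(n/\ell)}$ possible partitions, since their cells have $O(n/\ell)$ sides in total. The lost edges form a plane graph on at most $2d$ points. By~\cite{acns} there are $\binom{n}{\min(2d,n)}2^{O(d)}=2^{O(d\log\ell)}$ choices for them, and they contribute a factor of at most $\ell^d$ to the weight of $G$. Finally, $\prod_i Z(Q_i)\le F(Q_0)$ for every reachable partition $\{Q_i\}$. Therefore
\[
F(Q_0)\le Z\le 2^{O((n/\ell)\log n\log^2\ell)}F(Q_0).
\]
By~\eqref{eq:Z}, we obtain $\Lambda$ by multiplying $F(Q_0)/\ell^e$ with this error factor.

\subsection{Running time}

There are $n^{O(\ell)}$ simple cells. We test every triple of them for being a partition, apply Lemma~\ref{lem:leaf} to the small ones, and compute with numbers of polynomial length. The total time is $n^{O(\ell)}$. This proves Theorem~\ref{thm:alg} for triangulations.

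\section{Extension to other crossing-free structures}\label{sec:count-ocfs}

For matchings, let $\G$ be the set of plane matchings and let $Z=|\G|$. For spanning trees, let $\G$ be the set of plane forests and let $Z=\sum_{G\in\G}\ell^{|G|}$. Every plane forest extends to a plane spanning tree, so~\eqref{eq:Z} carries over with $e=n-1$. Two steps of the algorithm need changes.

\subsection{Counting in small cells}

For matchings we use only the colours $0$ and $1$, and every vertex names its partner, if it has one. Along an edge, either both endpoints name each other or neither does.

For forests we adapt the annotation of~\cite{abrs}. Number the points, and annotate each vertex $v$ with a root that is at most $v$ and with a depth. A vertex of depth $0$ is its own root. Any other vertex names a parent, which must have the same root and depth one less. Every forest has exactly one such annotation.

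In both cases an edge has a non-zero colour if and only if one endpoint names the other. To make sure that a named neighbour of $v$ is really adjacent to $v$, we forbid every triangle whose angle at $v$ strictly contains the direction to that neighbour. With these rules Lemma~\ref{lem:leaf} holds as before.

\subsection{Combining cells}

Graphs in different cells may share boundary points, so their union need not belong to $\G$. We compensate by giving a small cell the value $Z(Q)/n^{3K\ell}$ in place of $Z(Q)$.

Choose one graph in each cell of a partition into $j$ small cells. Their union arises from their disjoint union by at most $jK\ell$ identifications of two vertices. After each identification, deleting at most one edge restores a matching or a forest. There are at most $n^{2jK\ell}$ possible sets of deleted edges, and each set has weight at most $n^{jK\ell}$. Hence $F(Q_0)\le Z$ still holds.

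The rest of \S~\ref{sec:quality} uses only that $\G$ is closed under taking subgraphs. For the partitions of Lemma~\ref{lem:partition}, the new denominators cost a factor $n^{O(n/\ell)}$. This completes the proof of Theorem~\ref{thm:alg}.

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

We reduce from \emph{constraint systems}. Such a system has variables $x_1,\dots,x_\kappa$ with values in $\{0,\dots,q-1\}$, and $m\ge\kappa/2$ constraints. Each constraint consists of two variables and a non-empty list of allowed pairs of values.

\subsection{Patterns}

The reduction passes through a problem on segments. A \emph{pattern} is a set of $N$ rational points called \emph{sites}, each of which is a \emph{left end}, a \emph{midpoint} or a \emph{right end}, with the following structure.
\begin{itemize}
\item Any three sites on a non-vertical line are, from left to right, a left end $u$, a midpoint $(u+w)/2$ and a right end $w$. We then call $uw$ a \emph{bar}. In particular, no such line contains four sites.
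\item The sites of largest abscissa are right ends, and we call them \emph{outer}. Among the bars ending there, $H$ are designated as \emph{hub bars}.
\item The bars are partitioned into \emph{groups}, and any two bars in a group intersect.
\end{itemize}
A family of pairwise disjoint bars \emph{serves} a group if it contains a bar of that group, which must be a hub bar if the group has one. The \emph{defect} $\Delta$ is the least number of groups that such a family leaves unserved. Non-crossing bars may share endpoints. We write $\Sigma$ for the least number such that every non-crossing family can be made disjoint by deleting at most $\Sigma$ bars.

\begin{lemma}\label{lem:pattern}
Fix $\rho>0$. Given a constraint system and $0<\zeta\le1$, one can compute in time polynomial in $\kappa,m,q,1/\zeta$ a pattern and a number $\Delta_0=\Omega(\zeta N/\kappa)$ with
\[
N=O(\kappa mq^4/\zeta^2),\qquad H\le q^2N,\qquad\Sigma\le\rho\Delta_0 .
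\]
If the system is satisfiable, then $\Delta=0$. If every assignment violates at least $\zeta m$ constraints, then $\Delta\ge\Delta_0$.
\end{lemma}

\begin{lemma}\label{lem:points}
There are constants $\gamma,k_0>0$ with the following property. Given a pattern and an integer $k\ge\max(k_0,H/N)$, one can compute, in time polynomial in $k$ and the size of the pattern, a number $\Phi$ and a set $P$ of $n=\Theta(Nk)$ points in general position with
\[
\log|\F_T(P)|\le\log\Phi-\gamma k\Delta+O\big(k\Sigma+(N+H)\log n\big).
\]
If $\Delta=0$, then also $\log|\F_T(P)|\ge\log\Phi-O(N\log n)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Combine the two lemmas with a sufficiently small $\rho$. Suppose that $k/\log n$ exceeds a large constant times $\kappa q^2/\zeta$. Then the bounds on $\log|\F_T(P)|$ in the two cases of Lemma~\ref{lem:pattern} are $\Omega(\zeta n/\kappa)$ apart, and we can compute a threshold between them.

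(a) Start from graph $3$-colouring, with $q=3$ and $\zeta=1/m$. If $k$ is a large enough fixed power of $m$, then $n^{1-\beta}=o(n/m^2)$.

(b) Start from $\kappa$-Clique in a graph on $q\ge\kappa$ vertices, which is W[1]-hard~\cite{df}. Here $m=\binom\kappa2$ and $\zeta=1/m$. With $k=\Theta(q^6)$ we have $q\le n\le q^{O(1)}$, and ratio $2^{\eps n}$ decides the instance for some $\eps=\Theta(\kappa^{-3})$. An algorithm with ratio $2^{o(n)}$ has this ratio as soon as $q$ is large in terms of $\kappa$.

(c) The quasi-linear PCP theorem~\cite{dinur} turns a formula of length $\nu$, in polynomial time, into a system with constant $q$ and $m=\nu\log^{O(1)}\nu$. If the formula is satisfiable, so is the system. Otherwise every assignment violates a constant fraction $\zeta$ of the constraints. We have $N=O(m^2)$, and we take $k=\lceil m^{1/\beta}\log^2m/N\rceil$. Since $\beta\le1/3$, we get $k=\Omega(m\log^2m)$, which is large enough. Moreover $n=\nu^{1/\beta+o(1)}$ and $n^{1-\beta}=o(n/\kappa)$.
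\end{proof}

\subsection{From constraints to patterns}

We now prove Lemma~\ref{lem:pattern}. Many parallel signals will travel from left to right, and their vertical displacement in column $j$ will be the value of $x_j$. Using many parallel copies keeps the relative defect $\Delta_0/N$ independent of $q$.

\subsubsection{The construction}

A \emph{strip} has a stack of equal \emph{blocks} on each of two vertical lines. Block $y=0,1,\dots$ has one \emph{position} in each \emph{lane} $t=1,2,\dots$, at height $h_t+yD$. Here $D$ and $h_1<h_2<\dots<h_1+D$ are integers. Put a left end at every position on the left line and a right end at every position on the right line. Put a midpoint halfway between every left end and every right end of the same lane. Then raise all sites of lane $t$ by $3^{-t-5}$. The equation $3^{-t}+3^{-t'}=2\cdot3^{-t''}$ forces $t=t'=t''$, so the bars are exactly the segments that stay in one lane and join any two blocks. Finally, shear the strip so that its left ends rise by $1/4$.

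Put $Y=\lceil100/\zeta\rceil q$ and $R=10q$. Let $b$ be least with $2^b\ge c_1Y$, where $c_1\ge2$ is a constant depending on $\rho$. A \emph{test} is a triple $(p,\alpha,\chi)\in\{1,2\}\times\{0,1\}^b\times\{0,1\}$. We write $\langle\alpha,y\rangle$ for the inner product modulo $2$ of $\alpha$ with the binary expansion of $y$. Tests will compare numbers by the usual Hadamard fingerprint.

A \emph{trial} consists of $L=2^{b+3}+1$ lanes: one for each test, alternating with \emph{guard} lanes, with a guard at both ends. A \emph{window} has one trial $(i,z)$ for each constraint $i\in\{0,\dots,m-1\}$ and each $z\in\{0,\dots,R-1\}^2$, so it has $M=mR^2L$ lanes. Lane $t$ of trial $(i,z)$ in window $y$ has height $(2R^2(ym+i)+Rz_1+z_2)L+t$.

There are columns $0,\dots,\kappa+2$. Column $0$ has $Y$ windows, and columns $1,\dots,\kappa+1$ have $Y+q$ windows each. Consecutive columns among these are joined by a strip whose blocks are the windows. For each window $y$ of column $\kappa+1$ and each constraint $i$, a \emph{final strip} $(y,i)$ leads on to column $\kappa+2$. Its left blocks are the $R^2$ trials of $i$. Its right blocks are indexed by $z'\in\{0,\dots,R+q-1\}^2$ in lexicographic order. Since $(R+q)^2<2R^2$, the final strips are disjoint. A bar of the final strip $(y,i)$ from block $z$ to block $z'$ is a hub bar if it lies in a guard lane and $z'-z$ is an allowed pair of constraint $i$.

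The following positions, and no others, are \emph{open}. Let constraint $i$ have the variables $x_{j_1}$ and $x_{j_2}$.
\begin{itemize}
\item In column $j_p$, window $y$ and trial $(i,z)$, the position of test $(p,\alpha,\chi)$ is open if $\langle\alpha,y+z_p\rangle\ne\chi$.
\item In right block $z'$ of the final strip $(y,i)$, all guard positions are open, and the position of test $(p,\alpha,\chi)$ is open if $\langle\alpha,y+z'_p\rangle=\chi$.
\end{itemize}

Draw the strips between columns $r-1$ and $r$ from abscissa $r-1-\omega$ to abscissa $r+\omega$. Here $\omega$ is so small that no bar of a strip changes its height by $1/100$ over a width of $2\omega$. At each position of height $h$ in a column $r\ge1$, add a short bar with three sites of its own, the \emph{blocker}. It starts at $(r-\omega/2,h+3/8)$. It ends at $(r+\omega/2,h+1/8)$ if the position is open, and at $(r+\omega/2,h-1/8)$ otherwise. So it crosses all bars leaving the position, and it crosses the arriving bars exactly if the position is not open. Bars of different strips are disjoint. The group of a position consists of its blocker and the bars leaving it, as far as these exist.

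Last, shift the strips and blockers vertically by less than $1/100$, one after another, so that no further triple of sites lies on a non-vertical line. Each triple excludes at most one value of a shift, so this takes polynomial time.

We have $N=O(\kappa YM)$ and $H\le q^2N$, and we set $\Delta_0=\zeta YM/200$. In a non-crossing family, two consecutive bars of a strip with a common endpoint have their other endpoints in different blocks. Hence $\Sigma$ is at most the total number of blocks, which is $O(YM/L)$. This is at most $\rho\Delta_0$ if $c_1$ is large.

\subsubsection{Satisfiable systems}

Let $x$ be a satisfying assignment. Start a \emph{signal} at every position of column $0$. A signal from window $y$ moves to window $y+x_j$ in column $j$ and back to window $y$ in column $\kappa+1$. It then moves from trial $(i,z)$ to block $z'=z+(x_{j_1},x_{j_2})$. It stops at its first open position, which exists because $(y+x_{j_p})+z_p=y+z'_p$.

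Choose the bars that the signals use. At guard positions of column $\kappa+1$ that no signal reaches, also choose the hub bar from $z$ to $z'$. In all remaining groups choose the blocker. All moves preserve the vertical order, so the chosen bars are disjoint, and they serve every group.

\subsubsection{Systems that are far from satisfiable}

Take a family of disjoint bars and discard those that serve no group. Start a signal at every position of column $0$ and let it follow the chosen bars. It ends either at a position whose blocker is chosen, and which is therefore open, or at a position whose group is unserved. In the second case the signal is \emph{lost}. Signals keep their lane and their vertical order, and they never meet. So it suffices to show that at least $\Delta_0$ signals are lost. A guard signal that is not lost reaches the last column, and we say that it \emph{survives}.

We use the following observation twice. Suppose that the guards of $B$ blocks, $g$ in each, travel into $B+B'$ blocks, and that at most $x$ of them are lost. Call a block \emph{rigid} if it has surviving guards and they all arrive in one block. Then
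\begin{equation}\label{eq:rigid}
\text{at most }B'+4x/g\text{ blocks are not rigid.}
\end{equation}
Indeed, in all but at most $2x/g$ blocks more than half of the guards survive. Of two such blocks, the lower one has its last survivor in a lane at least as high as the lane of the first survivor of the upper one. So these blocks arrive in disjoint sets of blocks, and at most $B'+2x/g$ of them can use more than one.

Assume that fewer than $\Delta_0$ signals are lost. By~\eqref{eq:rigid}, for each column $j\le\kappa+1$ at most $q+8\Delta_0/M\le\zeta Y/20$ starting windows fail to be rigid there. If a starting window is rigid in column $j$, let $y_j$ be the window in which its guards arrive. Give it the assignment $x_j=y_j-y_{\kappa+1}$, using the value $0$ whenever this is undefined or out of range.

Each of these $Y$ assignments violates at least $\zeta m$ constraints. Discard the pairs of a window and a violated constraint for which the window is not rigid in one of the columns $j_1$, $j_2$, $\kappa+1$. More than $\zeta Ym/2$ pairs remain, and for each of them $(y_{j_1}-y_{\kappa+1},\,y_{j_2}-y_{\kappa+1})$ is not an allowed pair. We claim that at least $R^2L/100$ of the $R^2L$ signals belonging to such a pair are lost. This gives more than $\Delta_0$ lost signals, a contradiction.

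To prove the claim, we may assume that at most $R^2L/32$ of these signals are lost. The surviving guards all enter the same final strip. Since $(R+q)^2-R^2<R^2/4$, \eqref{eq:rigid} shows that at least $R^2/2$ trials are rigid in it. Let such a trial $z$ arrive in block $z'$. Its surviving guards use hub bars, so $z'-z$ is an allowed pair. Hence $y_{j_p}+z_p\ne y_{\kappa+1}+z'_p$ for some $p$, and $2^{b-1}$ tests $(p,\alpha,\chi)$ satisfy
\[
\langle\alpha,y_{j_p}+z_p\rangle=\chi\ne\langle\alpha,y_{\kappa+1}+z'_p\rangle .
\]
If both guards next to such a test survive, then the signal of the test stays between them, meets no open position, and is lost. Each guard is next to at most two tests, so the trial loses at least $2^{b-2}=(L-1)/32$ signals. This proves the claim and Lemma~\ref{lem:pattern}.

\subsection{From patterns to point sets}

It remains to prove Lemma~\ref{lem:points}. Each site becomes two tiny flat convex arcs. Arcs in generic position contribute at most a fixed factor per point to the number of triangulations. The three aligned arcs of a bar contribute exponentially more, provided that no edge separates them. One further point behind a hub bar increases the gain again.

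\subsubsection{A constant}

The gain will come from the series
\begin{equation}\label{eq:psi}
\Psi(\xi,\eta)=\sum_{e\ge1}\Cat(e-1)\,\eta^e+\sum_{d\ge1,\,e\ge0}\binom{2d-1}{d}\Cat(d+e-1)\,\xi^d\eta^e .
\end{equation}
At $\eta=1/4$ the first sum is $1/2$, and the coefficient of $\xi^d$ is $\Theta(4^d/\sqrt d)\cdot\Theta(4^d/\sqrt d)=\Theta(16^d/d)$. Since the harmonic series diverges, some $\xi_1<1/16$ satisfies $1<\Psi(\xi_1,1/4)<\infty$. So for $\eta$ slightly below $1/4$ there is a unique $\xi\in(0,\xi_1)$ with $\Psi(\xi,\eta)=1$, and it depends continuously on $\eta$.

The terms of~\eqref{eq:psi} then form a probability distribution on pairs $(d,e)$, with $d=0$ in the first sum. Both means are finite and continuous in $\eta$. As $\eta\to1/4$ the mean of $d$ stays bounded, while the first sum makes the mean of $e$ tend to infinity. We can therefore fix $\xi<1/16$ and $\eta<1/4$ with $\Psi(\xi,\eta)=1$ such that the mean of $e$ is $s$ times the mean of $d$, for an even integer $s\ge2$.

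\subsubsection{The point set}

Let $\theta>0$ be much smaller than $1/(sk)$. For each hub bar $uw$ add a \emph{hub site} $w+\theta'(w-u)$ with $\theta\le\theta'\le\theta+\theta^2$. Choose these sites one at a time, avoiding all lines through two earlier sites except the line of the bar itself. Take $\theta$ so small that disjoint bars stay disjoint when they are extended to their hub sites.

Give the sites the following parameters $t$, where the last column names the resulting points:
\[
\begin{array}{llll}
\text{left end:}&t=1+i/k,&0\le i\le k,&a_i,\\
\text{midpoint:}&t=1+(2i-1)/(4k),&1\le i\le k,&b_i,\\
\text{right end:}&t=1+\theta(j-\frac12)/(sk),&0\le j\le sk+1,&c_j,\\
\text{hub site:}&t=1,&&h.
\end{array}
\]
Put $\sigma=0$ for outer sites and hub sites, $\sigma=-1$ for midpoints, and $\sigma=1$ otherwise. For each sign $\pm$, the site $(x,y)$ yields an \emph{arc} consisting of the points
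\[
\big(x-\delta^2(y\pm\delta t)^2+\sigma\delta^4(20t-2t^2),\;\;y\pm\delta t\big).
\]
The two arcs of a site are \emph{twins}, and the one-point arcs are \emph{hubs}. Let $P$ be the union of all arcs. We take $\delta>0$ so small that decreasing it further does not change the order type. Orientations are signs of polynomials of bounded degree in $\delta$, so polynomially many bits suffice.

Segments between consecutive points of an arc are its \emph{links}, and its other segments are \emph{chords}. Every arc is convex. It bulges to the left for midpoints and to the right otherwise. We call that side its \emph{front} and the other side its \emph{back}. A \emph{unit} consists of the arcs $A,B,C$ of one sign at the three sites of a bar, together with the hub $h$ of that sign if the bar is a hub bar. The point set has the following properties.
\begin{enumerate}
\item[(P1)] For two different arcs, the second lies either in front of all lines spanned by the first, or behind all of them. Twins with $\sigma\ne0$ lie in front of each other. Only hubs lie in front of an outer arc.
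\item[(P2)] A line meets the convex hulls of three arcs only if they belong to one unit.
\item[(P3)] In a unit, every segment $a_ic_j$ separates $b_1,\dots,b_i$ from $b_{i+1},\dots,b_k$. We call these segments \emph{piercing}. Piercing segments of crossing bars cross.
\item[(P4)] In a unit with a hub, $ha_i$ crosses the link $c_jc_{j+1}$ with $j=si$, and $hb_i$ crosses the one with $j=si-s/2$.
\end{enumerate}

To verify them, note that the lines spanned by the points of one site stay within $O(\delta^3)$ of a tangent of the parabola $y'\mapsto(x-\delta^2y'^2,y')$. The points of all other sites are at distance $\Omega(\delta^2)$ from that tangent, and to its left if their site has the same abscissa. Up to an affine map, twins lie on the graph of $20\sigma|t|-(2\sigma+1)t^2$, where $0.9\le|t|\le2$. This gives (P1), and also (P2) when two of the three arcs are twins.

For three non-collinear sites, (P2) is clear. For three sites on a vertical line, stretching horizontally by $\delta^{-2}$ makes the arcs converge to three points of a parabola. For sites on the line of a bar, measure heights from that line in units of $\delta$. The points then converge to the heights $\pm t$, and (P3) and (P4) follow by linear interpolation. Here the signs cannot be mixed. A line from the negative arc $A$ to the positive arc $C$, or to the positive hub, passes the midpoint at a height in $[-1/2,0]+O(\theta)$, and so misses both arcs there. A line from the positive hub to an arc $A$ or $B$ passes the right end at height $1+O(\theta)$, and below $1-\theta$ if that arc is negative. This proves (P2). The four properties also imply general position.

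\subsubsection{Channels and cores}

By (P1), non-crossing segments between two arcs are ordered monotonically along both arcs. Two such segments, together with the links between their endpoints, bound a polygon. If they are piercing segments we call it a \emph{core}. If it contains no point of $P$ in its interior and is not a core, we call it a \emph{channel}. We allow both to degenerate to a segment.

Give each link weight $4$ on its back and weight $2$ on its front, except that the front of an outer link has weight $1$. The \emph{weight} of a channel is the product of the weights of the sides of links that face it.

\emph{The number of triangulations of a channel is at most its weight.} To see this, consider the outermost edges of the triangulation along each of the two arcs. They form two paths, say with $x$ and $x'$ edges. By (P1), the region between them can be triangulated in exactly $\binom{x+x'}{x}\le2^x2^{x'}$ ways. In front of $j$ links we have $x=j$. Behind $j$ links, the sum of $2^x$ over all choices of chords is the coefficient of $y^j$ in
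\[
\sum_{x\ge0}\Big(2\sum_{i\ge1}\Cat(i-1)y^i\Big)^x=(1-4y)^{-1/2},
\]
which is at most $4^j$. In front of an outer arc the other arc is a single point, and the triangulation is unique.

In a unit with a hub, \emph{mark} the triangle formed by $a_i$ or $b_i$ and the link that (P4) assigns to it. The \emph{marked count} of a region is the sum, over its triangulations, of $2$ raised to the number of marked triangles.

\emph{The marked count of a channel is $O(k)$ times its weight at most.} Only a channel between the arcs $B$ and $C$ of a unit can contain marked triangles, and it is a convex polygon. We count its triangulations together with a selected subset of their marked triangles. Between two consecutive selected triangles, at $b_i$ and $b_{i+d}$, there are $\Cat((s+1)d-1)$ triangulations. We charge them to $(s+1)d$ links, one of which belongs to a selected triangle. There are at most $k$ choices for the first selected triangle, and $\sum_{d\ge1}\Cat((s+1)d-1)\,4^{-(s+1)d}\le1/2$. The bound follows.

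The core between $a_ic_j$ and $a_{i+d}c_{j+e}$ has \emph{size} $(d,e)$. It contains $b_{i+1},\dots,b_{i+d}$, and we give each of these points weight $8$. The weight of the core is thus $2^d8^d4^e$. Let $\Gamma_0$ be the largest quotient of the number of triangulations by the weight, over all cores of a unit. Let $\Gamma_1$ be the same maximum for marked counts in a unit with a hub.

\begin{lemma}\label{lem:gain}
The numbers $\Gamma_0$ and $\Gamma_1$ depend only on $k$ and can be computed in time $k^{O(1)}$. For some constant $\gamma>0$ and all large $k$,
\[
\Gamma_0\ge2^{\gamma k},\qquad 2^{\gamma k}\,\Gamma_0\le\Gamma_1\le2^{O(k)} .
\]
\end{lemma}
\begin{proof}
The piercing edges cut a triangulation of a core into \emph{steps}, which are cores with no piercing edge in their interior. A step of size $(0,e)$ consists of one triangle at $a_i$ and a convex polygon on $C$. It has $\Cat(e-1)$ triangulations.

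Now take a step of size $(d,e)$ with $d\ge1$. The triangles on its two piercing edges must have the apexes $b_{i+1}$ and $b_{i+d}$, since any other apex would create a piercing edge or enclose a point. The links between these two points are present, because only piercing segments could cross them. What remains is a channel between the fronts of $A$ and $B$, and a convex polygon on $d+e+1$ points. So the step has $\binom{2d-1}{d}\Cat(d+e-1)$ triangulations. Dynamic programming over the piercing edges, and within the convex polygons, now computes $\Gamma_0$ and $\Gamma_1$.

We have shown that $\Psi$ is the generating function of steps. Consider the random walk from $(0,0)$ whose increments have the distribution~\eqref{eq:psi}. The number of triangulations of a core of size $(d,e)$, multiplied by $\xi^d\eta^e$, is the probability that the walk visits $(d,e)$. Put $\lambda=(16\xi)^{-1}(4\eta)^{-s}>1$, and let $u_k$ be the probability of visiting $(k,sk)$. Then
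\[
u_k\lambda^k\le\Gamma_0=O(\lambda^k).
\]

The coordinate $e-sd$ performs an integer random walk with mean zero, which is recurrent~\cite{cf}. Let $f_j$ be the probability that the first return to the line $e=sd$ occurs at $(j,sj)$. Then $\sum_jf_j=1$ and $f_1>0$. The sequence $u_k$ is positive and supermultiplicative, and its generating function $1/(1-\sum_jf_jy^j)$ has radius of convergence $1$. Hence $u_k=2^{-o(k)}$.

An excursion from $(i,si)$ begins with the marked triangle $a_ic_{si}c_{si+1}$ with probability $\eta$. Counting these excursions twice replaces the $f_j$ by numbers with sum $1+\eta$. The radius of convergence drops below $1$, so $\Gamma_1\ge2^{\Omega(k)}\lambda^k$. Finally, there are $2k+1$ marked triangles, so $\Gamma_1\le2^{2k+1}\Gamma_0$.
\end{proof}

Let $W$ be the product of the weights of both sides of all links in $P$. Let $g_1$ be the number of groups that contain a hub bar, and $g_0$ the number of other groups. We set
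\[
\Phi=W\,\Gamma_0^{2g_0}\,\Gamma_1^{2g_1}.
\]

\subsubsection{The upper bound}

By (P1) and (P2), a link can be crossed only by a piercing segment or by one of the segments in (P4). Suppose that a triangulation contains a segment $hp$ from (P4), crossing the link $c_jc_{j+1}$. No other segment at $h$ or at $p$ crosses this link. So the two triangles on $hp$ have the apexes $c_j$ and $c_{j+1}$, and flipping $hp$ creates a marked triangle. After flipping all such edges, we can recover the triangulation from a subset of the marked triangles. Thus $|\F_T(P)|$ is at most the marked count of those triangulations $T$ that contain no segment from (P4).

Fix such a $T$. Call a unit \emph{active} if $T$ contains one of its piercing segments. The first and last of these bound the core of the unit. Bars with a common midpoint cross, so by (P3) each arc $B$ lies in at most one active unit. Removing the points inside cores leaves at most two runs of consecutive points of each arc. We call these runs \emph{pieces}. Each piece is a path in $T$, and pieces of the same arc are not adjacent. Contracting the pieces gives a planar graph, so only $O(N+H)$ pairs of pieces are adjacent.

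The \emph{frame} of $T$ consists of the first and the last edge between each adjacent pair of pieces. There are $n^{O(N+H)}$ frames. By (P2), the two edges of a pair bound a channel or a core, and these regions have disjoint interiors. Every edge of $T$ outside them is a link or a chord of a piece. Given such a chord, consider the outermost chord of $T$ that covers it. A triangle beyond that chord would place it in a channel or a core, so it is an edge of the convex hull of $P$. It cuts off a convex polygon behind some number $j$ of links, which has at most $4^j$ triangulations.

For a given frame we multiply the bounds for all these regions. Each side of a link faces at most one region, and the points inside a core account for the links of $B$ that are missing from the pieces, up to a constant factor. So the marked count of the triangulations with this frame is at most $k^{O(N+H)}W$ times a factor $\Gamma_1$ for each active unit with a hub and a factor $\Gamma_0$ for each other active unit.

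For each sign, the active units belong to non-crossing bars by (P3). Deleting at most $\Sigma$ of them changes the product by a factor $2^{O(k\Sigma)}$ and leaves a disjoint family. This family has at most one bar in each group and leaves at least $\Delta$ groups unserved. By Lemma~\ref{lem:gain}, its factors multiply to at most $\Gamma_0^{g_0}\Gamma_1^{g_1}2^{-\gamma k\Delta}$. Summing over all frames gives the upper bound in Lemma~\ref{lem:points}.

\subsubsection{The lower bound}

Suppose that a family of disjoint bars serves all groups. In both units of each of its bars, take a core that attains $\Gamma_1$ if the bar is a hub bar, and $\Gamma_0$ otherwise. We use the remaining sides of links as follows.
\begin{itemize}
\item On either side of a core, the leftover runs of $A$ and $B$ have equal lengths up to one link. Join their fronts by a channel.
\item At every site with $\sigma\ne0$ that is a right end or lies on no chosen bar, join the fronts of the two twins by a channel.
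\item Close every maximal run of links with unused backs by a chord. Here we skip the links that meet the interior of a core or a piercing edge on its boundary.
\item In each chosen unit with a hub, join the hub to all points of $C$.
\end{itemize}
The chosen bars, extended to their hub sites, are disjoint and contain no foreign sites. Hence these $O(N)$ regions have disjoint interiors and contain no foreign points. The number of triangulations of each region other than a core is $1$, a Catalan number or a nearly central binomial coefficient. In every case it is within a factor $k^{O(1)}$ of the weight of the region.

Triangulate all regions independently, flip the links of any subset of the marked triangles in the cores, and complete the result to a triangulation of $P$. Different choices give different triangulations, so $|\F_T(P)|\ge\Phi/k^{O(N)}$. This proves Lemma~\ref{lem:points}, and with it Theorem~\ref{thm:hard}.

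\section{Conclusions}\label{sec:concl}

Under the hypothesis of Stearns and Hunt, counting triangulations with ratio $2^{n^{1-\beta}}$ takes time $2^{n^{\beta\pm o(1)}}$ for every $0<\beta\le1/3$. A sub-exponential ratio in polynomial time would solve $\kappa$-Clique with an exponent independent of $\kappa$.

Several questions remain open. For fixed $\eps$ our algorithm is quasi-polynomial. Theorem~\ref{thm:hard} rules out time $f(\eps)\,n^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$, but it does not rule out time $n^{f(\eps)}$. We have no matching lower bound for $1/3<\beta\le1/2$, because our arcs must be large enough to outweigh the choice of a frame. Finally, we have not shown that exact counting is \#P-hard, and our lower bounds do not cover matchings or spanning trees.

\end{document}
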